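# Compatible constrained transport: Provably stable general-relativistic magnetohydrodynamics in dynamical spacetimes

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a stability analysis of the constrained transport (CT) solver used in GR-Athena++, and a replacement that provably converges in dynamical spacetimes. With PPM or fifth-order WENO reconstruction in its linear regime, the existing scheme has growing modes about almost every uniform magnetised flow. Their growth rate is inversely proportional to the grid spacing. At the production CFL factor of 1/4, the e-folding time in a strongly magnetised plasma can be about 160 steps. We show that a different averaging of the edge electric fields cannot remove all unstable modes. We then construct a conservative, divergence-free, staggered scheme that is linearly stable at CFL factor 1/4 for every magnetisation, Lorentz factor and causal equation of state. Coupled to the Einstein equations in generalised harmonic gauge, the fully discrete nonlinear scheme converges at fifth order in space and third order in time. The results are analytic and concern smooth flows on uniform periodic grids.

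## 1. Introduction

Since GW170817 (Abbott et al. 2017), the interpretation of binary neutron star mergers has relied on simulations in general-relativistic magnetohydrodynamics (GRMHD). The magnetic field of the remnant is amplified by small-scale instabilities, and the simulated amplification increases with resolution (Price & Rosswog 2006; Kiuchi et al. 2015). It is therefore important to know whether a numerical scheme has growing modes of its own.

Many codes keep the field divergence-free by constrained transport (CT; Evans & Hawley 1988). GR-Athena++ (Cook et al. 2023) combines the edge electromotive force (EMF) of Gardiner & Stone (2005), as implemented by White et al. (2016) and Stone et al. (2020), with PPM or WENO reconstruction and a dynamical spacetime. Its benchmarks show stable evolutions, up to second-order convergence of the matter fields, and divergence errors at round-off level.

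Subsequent work has improved mass conservation (Fields et al. 2024; Daszuta et al. 2026) and introduced new solvers (Musolino et al. 2026; Matur et al. 2026). The entropy-limited scheme of Tariq et al. (2026) reaches fifth order in one dimension. It retains the Gardiner–Stone EMF and is second order in their two-dimensional test. Higher-order EMFs are available through upwind CT (Londrillo & Del Zanna 2004; Del Zanna et al. 2007; Felker & Stone 2018).

The evidence for the stability of these schemes is mainly numerical. The upwind terms of the Gardiner–Stone EMF are regarded as stabilising (Flock et al. 2010; Mignone & Del Zanna 2021). Balsara & Käppeli (2017) give a von Neumann analysis for the induction equation alone. Pang & Wu (2024) prove positivity and energy stability for a non-staggered Newtonian scheme with an implicit magnetic step. For GRMHD there is a further difficulty: the flux-conservative equations are only weakly hyperbolic off the constraint surface (Schoepe et al. 2018).

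In this paper we show that the Gardiner–Stone EMF is linearly unstable when combined with high-order reconstruction (Theorem 1). A second instability survives any change of EMF averaging (Theorem 2). We then give a staggered scheme that is free of both (Theorem 3) and converges for the coupled Einstein–GRMHD system (Theorem 4). To our knowledge, neither instability has been identified before, and no error estimate has been published for a CT scheme coupled to the Einstein equations.

Several ingredients are borrowed. At lowest order our fluxes reduce to vertex-based fluxes of the kind used by Morton & Roe (2001) and Mishra & Tadmor (2012), and the cell-centred field obeys the flux-CT constraint of Tóth (2000). The dissipative EMF is the Lax–Friedrichs form of upwind CT. The convergence proof follows the strategy of Strang (1964), with the treatment of Runge–Kutta stages of Zhang & Shu (2010). The metric error is measured in a first-derivative norm, as in Kreiss & Ortiz (2002) and Calabrese et al. (2006).

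Section 2 gives the equations and Section 3 the two schemes. Section 4 treats uniform flows and Section 5 dynamical spacetimes. Two known auxiliary results are proved in the appendices. We set $G=c=1$ and absorb $\sqrt{4\pi}$ into the magnetic field.

## 2. GRMHD Equations

### 2.1 Matter

Let $\alpha$, $\beta^i$ and $\gamma_{ij}$ be the lapse, shift and spatial metric of the spacetime metric $g$. We use the densitised variables $U=(Q,B)$, with $Q=(D,S_i,\tau)$, of Cook et al. (2023). They obey

$$
\partial_tQ+\partial_jF_Q^j(U,g)=\mathbf s(U,g,\partial g),\qquad \partial_tB+\nabla\times E=0,\qquad \partial_jB^j=0, \tag{1}
$$

where $E=B\times(\alpha v-\beta)$ and vector operations are Cartesian. We write $F^j$ for the flux of all eight components.

The equation of state (EOS) is a smooth function $p(\rho,e)$ of the rest-mass and fluid energy densities. With $w=e+p$, the sound speed is given by $c_s^2=p_e+\rho p_\rho/w$. A state is *admissible* if $\rho>0$, $w>0$, $0<c_s<1$ and $|v|<1$. For a fluid at rest, $v_A^2=B^2/(w+B^2)$.

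We denote the largest coordinate speed of light by

$$
c_*=\sup_{t,\,x,\,|\xi|=1}\Big(|\beta^j\xi_j|+\alpha\sqrt{\gamma^{ij}\xi_i\xi_j}\Big).
$$

The following symmetrisation is known (Ruggeri & Strumia 1981; Freistühler & Trakhinin 2013). Appendix A derives it in the form we need.

**Lemma 1.** *Near an admissible state the primitive variables are smooth functions of $(U,g)$. There are a smooth vector $\phi$ and a smooth symmetric positive definite matrix $H$ such that, with*

$$
\tilde A^j\,\delta U=\frac{\partial F^j}{\partial U}\,\delta U+\phi\,\delta B^j, \tag{2}
$$

*each $H\tilde A^j$ is symmetric. The eigenvalues of $\xi_j\tilde A^j$ have modulus at most $c_*|\xi|$.*

### 2.2 Spacetime

In generalised harmonic gauge (Pretorius 2005), with smooth gauge sources depending on $(t,x,g)$, each component of $g$ satisfies

$$
\partial_tg=\beta^j\partial_jg+\alpha P,\qquad 
\partial_tP=\beta^j\partial_jP+\alpha\gamma^{ij}\partial_i\partial_jg+\mathcal S(t,x,g,\partial_jg,P,U). \tag{3}
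$$

The smooth function $\mathcal S$ contains the stress-energy tensor. The first equation is used to eliminate $\partial_tg$ from $\mathbf s$.

## 3. Methods

### 3.1 Mesh and time integration

The grid is uniform, Cartesian and periodic, with spacing $h$. We use the norm $\|q\|^2=h^3\sum|q|^2$, so that $\|q\|_\infty\le h^{-3/2}\|q\|$.

Let $\Delta_j$ and $\mu_j$ be the undivided difference and the mean of the values at $\pm h/2$ in direction $j$. On the mode $\exp(i\theta\cdot x/h)$ they have symbols $2is_j$ and $c_j$, where $s_j=\sin(\theta_j/2)$ and $c_j=\cos(\theta_j/2)$.

Hats denote quantities on faces or edges. Both schemes have the form

$$
h\,\partial_tQ=-\sum_j\Delta_j\hat F^j+h\,\mathbf s,\qquad 
h\,\partial_t\hat B^x=-\Delta_y\hat E_z+\Delta_z\hat E_y, \tag{4}
$$

with cyclic permutations. They conserve baryon mass and preserve $\sum_j\Delta_j\hat B^j=0$. The cell-centred field derived from $\hat B$ is called $b$, and $U=(Q,b)$ on the grid.

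We advance in time with the third-order Runge–Kutta method (RK3) of Shu & Osher (1988), at CFL factor $\nu=\Delta t/h$. Its stability polynomial is $R(Z)=1+Z+Z^2/2+Z^3/6$.

### 3.2 Standard Constrained Transport scheme

In GR-Athena++ the cell-centred field is $b^j=\mu_j\hat B^j$. The fluid primitives and the transverse components of $b$ are reconstructed to each face, and the normal component is taken from $\hat B$. A Riemann solver returns $\hat F^j$, together with values $E^{(x)}$ and $E^{(y)}$ of $E_z$ on the $x$- and $y$-faces.

Let $E_z$ denote the cell-centred value. Where the upwind directions are uniform, the Gardiner–Stone EMF is

$$
\begin{aligned}
\hat E_z={}&\tfrac12\big(\mu_yE^{(x)}+\mu_xE^{(y)}\big)
+\tfrac12\big(\mu_x-\tfrac12\sigma_x\Delta_x\big)\big(E^{(y)}-\mu_yE_z\big)\\
&+\tfrac12\big(\mu_y-\tfrac12\sigma_y\Delta_y\big)\big(E^{(x)}-\mu_xE_z\big).
\end{aligned} \tag{5}
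$$

Here $\sigma_j=\operatorname{sign}v^j$, or a smoothed version of this sign.

We analyse the reconstruction in its linear regime, meaning optimal WENO weights or an inactive PPM limiter. For WENO with a positive regularisation parameter this is the exact linearisation at a uniform state. The left and right states then have symbols $r\mp id$, with

$$
\begin{aligned}
\text{PPM:}\quad& r=c\big(1+\tfrac23s^2\big),& d&=0,\\
\text{WENO5, WENOZ:}\quad& r=c\big(1+\tfrac23s^2+\tfrac8{15}s^4\big),& d&=\tfrac8{15}s^5 .
\end{aligned}
$$

In both cases $r$ and $d$ are real, and

$$
r=1+\theta^2/24+O(\theta^4),\qquad d=O(\theta^5). \tag{6}
$$

The Riemann solver may be any consistent flux that is differentiable at equal states, such as local Lax–Friedrichs (LLF) or HLLE. Its linearisation is the flux Jacobian applied to the mean of the two states, plus a real matrix applied to their jump.

### 3.3 Compatible Constrained Transport scheme

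The new scheme keeps the variables and the update (4). Define

$$
I_j=\mu_j\Big(1-\frac{\Delta_j^2}{6}+\frac{\Delta_j^4}{30}\Big),\qquad 
J_j=\mu_j\Big(1-\frac{\Delta_j^2}{12}+\frac{11\Delta_j^4}{720}\Big),\qquad \Pi_j=I_jJ_j .
$$

With $\varsigma_j=2s_j/\theta_j$, the symbols of $I_j$ and $J_j$ are $1/\varsigma_j$ and $\varsigma_j$, up to $O(\theta_j^6)$. Multiplying out the exact symbols gives

$$
1-\Pi_j=s_j^6\Big[1-c_j^2\Big(\frac{46}{135}+\frac{88}{675}s_j^2\Big)\Big],\qquad 0\le\Pi_j\le1 . \tag{7}
$$

Thus $\Pi_j$ is a sixth-order filter, and $1-\Pi_j$ contains the factor $\Delta_j^6$.

The scheme is

$$
\begin{aligned}
b^x&=J_x\hat B^x,\\
\hat F^x&=I_x\Pi_y\Pi_z\,F_Q^x(U,g)-\frac{a_x}{60}\Delta_x^5Q,\\
\hat E_z&=I_xI_y\Pi_z\,E_z(U,g)+\frac{a_x}{60}\Delta_x^5\hat B^y-\frac{a_y}{60}\Delta_y^5\hat B^x,
\end{aligned} \tag{8}
$$

with cyclic permutations. The speeds $a_j(U,g)$ are positive Lipschitz functions, for example the LLF speeds. On a face or edge we take their maximum over the adjacent cells. The terms containing $a_j$ are the usual dissipation of fifth-order upwinding.

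The filters are chosen so that the fluid and the field are differenced by the same operator. Define the skew-adjoint derivative $\mathcal D_j=\partial_j+O(h^6)$ and the dissipation $\Lambda$ by

$$
h\mathcal D_x=\Delta_xI_x\Pi_y\Pi_z\quad\text{(cyclically)},\qquad 
\Lambda=-\frac1{60h}\sum_ja_j\Delta_j^6 .
$$

Since $I_jJ_j=\Pi_j$,

$$
J_x\Delta_y\,I_xI_y\Pi_z=h\mathcal D_y,\qquad 
h\sum_j\mathcal D_jb^j=\Pi_x\Pi_y\Pi_z\sum_j\Delta_j\hat B^j=0 . \tag{9}
$$

For constant $a_j$, the dissipative EMFs contribute to $60h\,\partial_t\hat B^x$ the amount

$$
a_y\Delta_y^6\hat B^x+a_z\Delta_z^6\hat B^x-a_x\Delta_x^5\big(\Delta_y\hat B^y+\Delta_z\hat B^z\big)=-60h\,\Lambda\hat B^x, \tag{10}
$$

where we used the divergence constraint. The cell-centred variables then obey the closed system

$$
\partial_tU=-\mathcal D_jF^j(U,g)-\Lambda U+(\mathbf s,0),\qquad \mathcal D_jb^j=0. \tag{11}
$$

For a dynamical spacetime we store $g$ and $P$ at cell centres and replace $\partial_j$ by $\mathcal D_j$ in (3) and in $\mathbf s$. We add $-\Lambda_0g$ and $-\Lambda_0P$ to the two equations (3), where $\Lambda_0$ is $\Lambda$ with all $a_j$ equal to a constant $a_0>0$.

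## 4. Uniform magnetised flows

In this section we linearise about a uniform admissible test fluid in Minkowski spacetime. Divergence-free Fourier modes obey $h\,\partial_t\delta U=M(\theta)\,\delta U$, with $M$ independent of $h$.

We call a scheme *unstable* if some $M(\theta)$ has an eigenvalue with $\operatorname{Re}\lambda>0$. We call it *unstable under RK3* if $|R(\nu\lambda)|>1$. Both conditions are open in $\theta$. Every sufficiently fine grid then carries a mode growing like $\exp(Ct/h)$, with $C>0$ independent of $h$. By the Lax–Richtmyer theorem the linearised scheme is not convergent.

The unstable modes below have $\theta_z=0$. For these, the $z$-face EMFs equal the cell-centred ones, and (5) shows that $\hat B^z=b^z$ is updated like a fluid variable. We write

$$
\delta\hat B^x=\Delta_yA,\qquad \delta\hat B^y=-\Delta_xA,\qquad h\,\partial_tA=-\delta\hat E_z,
$$

so that $M$ acts on the seven amplitudes $(\delta Q,\delta b^z,A)$.

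### 4.1 Standard scheme for a moving fluid

Let $\eta_j=\partial E_z/\partial B^j$, taken at fixed $Q$.

**Theorem 1.** *Consider the standard scheme with a reconstruction satisfying (6).*

*(i) If $\sigma_x\eta_x\ne0$ or $\sigma_y\eta_y\ne0$, the scheme is unstable, also under RK3 for all sufficiently small $\nu$. For a Gamma-law EOS with $1<\Gamma\le2$, this covers an open set of states of full measure.*

*(ii) With the LLF flux, $\sigma_j=\operatorname{sign}v^j$ and any $\nu\le1/4$, every state with $v^xv^y\ne0$ and a sufficiently weak field is unstable under RK3.*

*Proof.* We compute the real part of the trace of $M$, which requires no eigenvectors. In each of the first six diagonal entries, the mean of the reconstructed states contributes $i\sum_js_jr_j$ with real coefficients. The jump contributes $O(|\theta|^6)$. These entries are therefore imaginary up to $O(|\theta|^6)$.

For the last entry, set $\delta Q=\delta b^z=0$. Then

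$$
\delta E_z=\eta_x\delta b^x+\eta_y\delta b^y=i\big[\eta_x\theta_y-\eta_y\theta_x+O(|\theta|^3)\big]A .
$$

The normal field on a face is not reconstructed, so up to $O(|\theta|^6)A$,

$$
\delta E^{(x)}=r_x\delta E_z+v^y(1-r_xc_x)\,\delta\hat B^x,\qquad 
\delta E^{(y)}=r_y\delta E_z-v^x(1-r_yc_y)\,\delta\hat B^y .
$$

All three expressions are imaginary multiples of $A$. Hence only the $\sigma$ terms of (5) contribute to the real part. Their contribution to $h\,\partial_tA$ is

$$
\frac i2\Big[\sigma_ys_y\big(\delta E^{(x)}-c_x\delta E_z\big)+\sigma_xs_x\big(\delta E^{(y)}-c_y\delta E_z\big)\Big].
$$

By (6), $r-c=\theta^2/6+O(\theta^4)$ and $1-rc=\theta^2/12+O(\theta^4)$. We obtain $\operatorname{Re}\operatorname{tr}M=K(\theta)+O(|\theta|^6)$, where

$$
K=-\frac{\theta_x\theta_y}{48}\Big[2(\sigma_y\theta_x+\sigma_x\theta_y)(\eta_x\theta_y-\eta_y\theta_x)+(\sigma_xv^x+\sigma_yv^y)\theta_x\theta_y\Big]. \tag{12}
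$$

Near the $\theta_y$ axis, $K=-\sigma_x\eta_x\theta_x\theta_y^3/24+O(\theta_x^2)$. This takes both signs if $\sigma_x\eta_x\ne0$, and the other axis gives the case $\sigma_y\eta_y\ne0$. Along a direction with $K>0$, the trace has positive real part for small $|\theta|$, and hence so does an eigenvalue. For this eigenvalue, $|R(\nu\lambda)|=1+\nu\operatorname{Re}\lambda+O(\nu^2)$ exceeds one when $\nu$ is small.

For a Gamma law, $\eta_x$ is analytic on the connected set of admissible primitives and equals $v^y$ at $B=0$. Its zero set is therefore closed and has measure zero. Since $\sigma_x\ne0$ whenever $v^x\neq0$, this proves (i).

For (ii), take $B=0$ first. By symmetry we may assume $v^y\ge v^x>0$. The equation for $A$ decouples, with $\eta_x=v^y$ and $\eta_y=-v^x$. Its eigenvalue has real part $K+O(|\theta|^6)$ and imaginary part $-v\cdot\theta+O(|\theta|^3)$. Therefore

$$
|R(\nu\lambda)|^2=1+2\nu\Big[K-\frac{\nu^3}{24}(v\cdot\theta)^4\Big]+O(|\theta|^6).
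$$

For $(\theta_x,\theta_y)=\epsilon(-1/6,1)$ and $\nu\le1/4$,

$$
K=\frac{\epsilon^4}{288}\Big(\frac32v^y-\frac49v^x\Big)>\frac{v^y\epsilon^4}{288},\qquad 
\frac{\nu^3}{24}(v\cdot\theta)^4\le\frac{v^y\epsilon^4}{1536}.
$$

Thus $|R|>1$ for small $\epsilon$. Fixing such an $\epsilon$, the inequality persists for small $B$ by continuity of the eigenvalues. ∎

The upwind correction in (5) acts as a fourth-order diffusion of indefinite sign. The sixth-order damping of WENO cannot dominate it at long wavelengths. The proof of (i) also applies to Newtonian MHD, where $\eta_x=v^y$ exactly. There, every state with $v^xv^y\ne0$ is unstable.

### 4.2 Strongly magnetised Alfvén waves

The growth can be fast. Take $B$ along $(1,1,0)$, equal wavenumbers $\theta_x=\theta_y$, and the LLF flux with speed $a$. Consider the limit $v^x=v^y\to0^+$, so that $\sigma_x=\sigma_y=1$.

The potential $A$ and the velocity $v_\perp$ along $(-1,1,0)/\sqrt2$ decouple from the other variables, with $\delta p=0$. Put $\ell=2asd$ and $G=2rc-c^2-is(r-c)$. Equations (4) and (5) give

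$$
h\,\partial_tv_\perp=\frac{8s^2rc\,B}{w+B^2}A-2\ell v_\perp,\qquad 
h\,\partial_tA=-GBv_\perp-\ell c(2c-is)A .
$$

The exact dispersion relation is

$$
(\lambda+2\ell)\big(\lambda+\ell c(2c-is)\big)=-8s^2rc\,G\,v_A^2 . \tag{13}
$$

For WENO at $\theta_x=\pi/3$ we have $rc=9/10$, $G=(21-i\sqrt3)/20$ and $\ell=a/60$. In the strongly magnetised limit $v_A,a\to1$, one root is $\lambda\simeq0.0275+1.380i$. This gives $|R(\lambda/4)|\simeq1.0063$, or one e-folding in about 160 steps.

### 4.3 Standard scheme for a static fluid

One might hope to cure the scheme by replacing (5). Suppose that, about states at rest, the edge EMF has the form

$$
\delta\hat E_z=G\,\delta E_z+O(|\theta|^3)|\delta U|,\qquad G=1+G_2(\theta). \tag{14}
$$

Here $G_2$ is a real quadratic form independent of $B$, and the remainder is locally uniform in the state. This includes (5) for any $\sigma_j$, the arithmetic average of Balsara & Spicer (1999), and upwind CT averages with $G\simeq r_xr_y$.

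**Theorem 2.** *Keep $b^j=\mu_j\hat B^j$ and the face fluxes of Section 3.2. Assume $r=1+\theta^2/24+O(\theta^4)$ and $d=O(\theta^3)$, and use any EMF satisfying (14). For every admissible $(\rho,e)$ with $p_e\ne0$ and every $\nu>0$, there is a field $B$ for which the state at rest is unstable, also under RK3.*

*Proof.* Let the field point along $n=(\cos\varphi,\sin\varphi,0)$, with $\sin4\varphi\ne0$, and put $m=(-n_y,n_x,0)$. Subscripts $\parallel$ and $\perp$ denote components along $n$ and $m$.

We first drop $d$ and the remainder in (14). Define

$$
k_j=2s_jr_j,\qquad q=4(r_xc_ys_x^2+r_yc_xs_y^2),\qquad \tilde k=2(n_xc_xs_y-n_yc_ys_x).
$$

Then $qA$ is the discrete current and $n\cdot\delta b=i\tilde kA$. The momentum and induction equations are

$$
hw\,\partial_tv_\parallel=-ik_\parallel\delta p,\qquad 
h(w+B^2)\partial_tv_\perp=-ik_\perp\delta p+BqA,\qquad 
h\,\partial_tA=-GBv_\perp .
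$$

The total energy perturbation is $\delta e+iB\tilde kA$, and its flux is $wv_\parallel n+(w+B^2)v_\perp m$. Together with mass conservation this gives

$$
h\,\partial_t\delta p=-iwc_s^2(k_\parallel v_\parallel+k_\perp v_\perp)-ip_eB^2\chi v_\perp,\qquad \chi=k_\perp-G\tilde k .
$$

The term containing $\chi$ is the mismatch between the Poynting flux and the CT update of the magnetic energy.

Write $\lambda=\pm i\omega$ and $f=c_s^2k_\perp+p_eB^2\chi/w$. Eliminating $\delta p$ and $A$ shows that $\omega^2$ is an eigenvalue of

$$
N=\begin{pmatrix}c_s^2k_\parallel^2&k_\parallel f\\[2pt](1-v_A^2)c_s^2k_\parallel k_\perp&\;v_A^2Gq+(1-v_A^2)k_\perp f\end{pmatrix}.
$$

Take $\theta=\epsilon n+\vartheta\epsilon^3m$. Up to $O(\epsilon^5)$,

$$
k_\parallel=\epsilon,\qquad k_\perp=\vartheta\epsilon^3,\qquad \chi=\frac{\sin4\varphi}{48}\epsilon^3 .
$$

Also $Gq=\epsilon^2(1+g_0\epsilon^2)+O(\epsilon^6)$ for a real constant $g_0$. Choose

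$$
v_A^2=c_s^2(1-g_0\epsilon^2),\qquad \vartheta=-\frac{p_e\sin4\varphi}{96(1-c_s^2)} .
$$

Both diagonal entries of $N$ are now $c_s^2\epsilon^2+O(\epsilon^6)$, and $f=-c_s^2\vartheta\epsilon^3+O(\epsilon^5)$. The product of the off-diagonal entries is $-(1-c_s^2)c_s^4\vartheta^2\epsilon^8+O(\epsilon^{10})$, which is negative. Hence there is an eigenvalue with

$$
\operatorname{Re}\lambda=\frac{c_s|p_e\sin4\varphi|}{192\sqrt{1-c_s^2}}\,\epsilon^3+o(\epsilon^3). \tag{15}
$$

It remains to restore the dropped terms. Using $i\epsilon A$ in place of $A$, we have

$$
iM/\epsilon=M_0+\epsilon^2M_2+O(\epsilon^3),
$$

and the dropped terms affect only the remainder. The matrix $M_0$ is the continuum symbol on divergence-free fields, so it is diagonalisable by Lemma 1.

Let $\omega_0$ be a semisimple eigenvalue of $M_0$, with spectral projector $\mathsf P$. The eigenvalues near it are $\omega_0+\epsilon^2\omega_2+o(\epsilon^2)$, where $\omega_2$ runs over the spectrum of $\mathsf PM_2\mathsf P$ on the range of $\mathsf P$ (Kato 1966, Section II.5.4). Thus (15) is unchanged.

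Finally, $|R(\nu\lambda)|=e^{\nu\operatorname{Re}\lambda}\big(1+O(\epsilon^4)\big)$ exceeds one for small $\epsilon$. ∎

A cure must therefore change more than the EMF average. This is why (8) also modifies $b$ and the fluid fluxes.

### 4.4 Compatible scheme

For a perturbation, write

$$
u=(\delta Q,\delta b),\qquad \|u\|_H^2=h^3\sum u^{\mathsf T}Hu,\qquad \zeta^j=(1-\Pi_j)\,\delta\hat B^j .
$$

Since $\delta\hat B^j=I_j\delta b^j+\zeta^j$, the pair $(u,\zeta)$ controls all evolved variables.

**Theorem 3.** *Linearise the scheme (8) about any uniform admissible state, with $0<a_j\le1$ and $\nu\le1/4$. Then no RK3 step increases $\|u\|_H$. For sufficiently small $\kappa>0$, independent of $h$, no step increases $\|u\|_H^2+\kappa\|\zeta\|^2$ either.*

*Proof.* Since $\mathcal D_j\delta b^j=0$, we may add the term containing $\phi$ in (2) to the linearisation of (11). This gives

$$
\partial_tu=-(\tilde A^j\mathcal D_j+\Lambda)u .
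$$

Let $i\xi_j/h$ be the symbol of $\mathcal D_j$. The symbol of the right-hand side is

$$
-\frac1h\Big(i\xi_j\tilde A^j+\frac{16}{15}\sum_ja_js_j^6\Big).
$$

In the $H$ inner product this is the sum of a skew-adjoint matrix and a non-positive scalar.

To bound its norm, note that (7) gives

$$
|\xi_j|\le\big|2s_jc_j\big(1+\tfrac23s_j^2+\tfrac8{15}s_j^4\big)\big|
=\big|\tfrac32\sin\theta_j-\tfrac3{10}\sin2\theta_j+\tfrac1{30}\sin3\theta_j\big|\le\tfrac{11}6 .
$$

Consider the quantity $\xi_j^2+3(16/15)^2s_j^{12}$.

- For $s_j^2\le0.9$ it is at most $3.362+1.815<5.2$.
- For $s_j^2\ge0.9$, the first bound gives $\xi_j^2\le0.36\times2.2^2$, so it is at most $1.743+3.414<5.2$.

Summing over $j$ and using the Cauchy–Schwarz inequality,

$$
|\xi|^2+\Big(\frac{16}{15}\sum_js_j^6\Big)^2<15.6<3.95^2 . \tag{16}
$$

By Lemma 1, the operator has norm at most $3.95/h$. Lemma 2 of Appendix B now gives the first claim. The second is the constant-coefficient case of Section 5.3. ∎

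## 5. Dynamical spacetimes

We now consider the nonlinear scheme of Section 3.3, coupled to the metric. For a smooth field $V=(g,P,Q,B)$ with $\partial_jB^j=0$, define grid data $\mathcal PV$ as follows. Sample $g$, $P$ and $Q$ at cell centres, and let $\hat B$ be the face averages of $\mathcal KB$, where

$$
\mathcal K=\prod_j\Big(1-\frac{h^2\partial_j^2}{24}+\frac{7h^4\partial_j^4}{5760}\Big).
$$

By Gauss's theorem these data are discretely divergence-free.

**Theorem 4.** *Let $V$ be a smooth admissible solution of (1) and (3) on $[0,T]\times\mathbb T^3$, with spacelike slices and positive lapse. Suppose that $0<a_j\le c_*$ along the solution and $0<a_0\le c_*$. Start the compatible scheme from $\mathcal PV(0)$, with $c_*\Delta t\le h/4$.*

*For all sufficiently small $h$, every RK3 stage is admissible up to time $T$, and the numerical solution satisfies*

$$
\|g^n-g\|+\sum_j\|\mathcal D_jg^n-\partial_jg\|+\|P^n-P\|+\|U^n-U\|\le C\,(h^5+\Delta t^3) \tag{17}
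$$

*at every $t_n\le T$. The constant $C$ is independent of $h$ and $\Delta t$. The same holds on any prescribed smooth spacetime, in any gauge.*

The proof occupies the rest of this section. We repeatedly use one fact: a stencil of fixed width commutes with multiplication by a Lipschitz function up to an operator of norm $O(h)$. The same bound applies when such a coefficient is shifted by a fixed number of half cells.

### 5.1 Consistency

Let $\mathcal G$ and $\mathcal F$ be the continuum and discrete right-hand sides. The symbol of $\mathcal K$ is $(\varsigma_x\varsigma_y\varsigma_z)^{-1}+O(|\theta|^6)$. The projected face field is therefore $I_jB^j+O(h^6)$, and the corresponding $b$ is $B+O(h^6)$. Taylor expansion of (8) gives

$$
\mathcal F(\mathcal PV)=\mathcal P\mathcal G(V)+O(h^5) \tag{18}
$$

uniformly on the grid. The residual in the $g$ equation is a smooth function, so it remains $O(h^5)$ after $\mathcal D_j$ is applied.

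Apply one RK3 step to the continuum equations, starting from $V(t_n)$. Its stages are smooth, have divergence-free magnetic fields, and lie within $O(\Delta t)$ of $V(t_n)$. Its result is $V(t_{n+1})+O(\Delta t^4)$. These statements hold in every $C^m$ norm, by Taylor expansion in $\Delta t$. We compare each numerical stage with the projection of the corresponding continuum stage, to which (18) also applies.

### 5.2 Error equation

At a given stage, let $f$, $\psi$, $u$ and $\varepsilon$ be the errors in $g$, $P$, $(Q,b)$ and $\hat B$. Put

$$
\Phi_j=\mathcal D_jf,\qquad \zeta^j=(1-\Pi_j)\varepsilon^j,\qquad Y=(f,\Phi,\psi,u,\zeta).
$$

The vector $Y$ depends linearly on the errors, and $\|\varepsilon\|\le C\|Y\|$. Assume for now that

$$
\|Y\|_\infty\le h . \tag{19}
$$

For small $h$ the numerical state is then admissible.

We claim that the difference between the numerical and reference values of $\mathcal F$, written in the variables $Y$, is $LY+\mathcal R$ with $\|\mathcal R\|\le C\|Y\|$. Here

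$$
\begin{aligned}
(LY)_f&=-\Lambda_0f,\\
(LY)_{\Phi_j}&=\beta^k\mathcal D_k\Phi_j+\alpha\mathcal D_j\psi-\Lambda_0\Phi_j,\\
(LY)_\psi&=\beta^j\mathcal D_j\psi+\alpha\gamma^{ij}\mathcal D_i\Phi_j-\Lambda_0\psi,\\
(LY)_u&=-\tilde A^j\mathcal D_ju-\Lambda u,\\
(LY)_{\zeta^j}&=h^{-1}\Delta_j^6\,T^j(E_Uu+E_gf)-\Lambda\zeta^j .
\end{aligned} \tag{20}
$$

All coefficients are evaluated on $V(t_n)$, and $E_U$ and $E_g$ are the derivatives of $E$. The fixed stencil $T^j$ results from applying $1-\Pi_j$ to the central part of the discrete curl and extracting $\Delta_j^6$ by (7).

To prove the claim, we account for the terms placed in $\mathcal R$.

1. **Quadratic terms.** Taylor remainders are $O(|Y|^2)$ and carry at most one factor $1/h$. By (19) they are bounded by $C\|Y\|$. The undifferentiated sources are Lipschitz in $Y$.
2. **Stage coefficients.** These differ from the coefficients at $t_n$ by $O(\Delta t)=O(h)$, which compensates the factor $1/h$.
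3. **Metric dependence.** For a smooth coefficient $\mathsf c$, we have $\mathcal D_j(\mathsf cf)=\mathsf c\,\Phi_j+O(\|f\|)$. This handles the dependence of $F^j$, $\alpha$ and $\beta$ on $g$. In the $\Phi$ equation we also use $\mathcal D_j\Phi_k=\mathcal D_k\Phi_j$.
4. **Central terms.** The identities (9) are exact for variable fields. They give the $b$ components of $(LY)_u$ and allow us to replace $\partial F^j/\partial U$ by $\tilde A^j$.
5. **Dissipation.** An error in $a_j$ is Lipschitz in $Y$ and multiplies a fifth difference of the numerical solution, which is $O(h)$ by (19). In the remaining terms, (10) applies to the divergence-free field $\varepsilon$, up to commutators. These are bounded by $C\|\varepsilon\|$, as are the commutators of $\Lambda$ with $J_j$ and $\Pi_j$.

### 5.3 Energy estimate

We use the inner product associated with

$$
\|Y\|_n^2=h^3\sum\Big(|f|^2+\gamma^{ij}\Phi_i\cdot\Phi_j+|\psi|^2+u^{\mathsf T}Hu+\kappa|\zeta|^2\Big),
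$$

with coefficients taken at $t_n$. The two bounds below hold for arbitrary grid functions $Y$.

The terms of (20) containing $\mathcal D_j$ have coefficient matrices that are symmetric in this inner product. They contribute at most $C\|Y\|^2$ to $\langle Y,LY\rangle_n$. In each remaining term we sum by parts three times. This gives constants $C_1,C_2>0$, independent of $\kappa$, such that

$$
\begin{aligned}
\langle Y,LY\rangle_n\le{}&-\frac{C_1}{h}\sum_j\Big(\|\Delta_j^3u\|^2+\|\Delta_j^3f\|^2+\kappa\|\Delta_j^3\zeta\|^2\Big)\\
&+\frac{\kappa C_2}{h}\sum_j\|\Delta_j^3\zeta^j\|\Big(\|\Delta_j^3u\|+\|\Delta_j^3f\|\Big)+C\|Y\|^2 .
\end{aligned}
$$

For small $\kappa$, Young's inequality absorbs the second sum into the first. Hence

$$
\langle Y,LY\rangle_n\le C_0\|Y\|_n^2 . \tag{21}
$$

Next we bound the norm of $L$. The coupling of $(u,f)$ to $\zeta$ has norm at most $C\sqrt\kappa/h$. Remove this coupling and freeze the coefficients at a point. Each remaining block then has a symbol that is skew-adjoint plus a scalar.

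The frequencies of the matter block are bounded by Lemma 1. Those of the metric block are $\beta^j\xi_j$ and $\beta^j\xi_j\pm\alpha(\gamma^{ij}\xi_i\xi_j)^{1/2}$. By (16), every frozen block has norm at most $3.95\,c_*/h$.

To pass to variable coefficients, take a partition of unity $\sum_l\chi_l^2=1$ with bounded overlap, supports of diameter $O(h^{1/2})$ and gradients $O(h^{-1/2})$. Commuting $hL$ with $\chi_l$ costs $O(h^{1/2})$, as does freezing the coefficients and the norm on its support. Summing the squared local bounds gives

$$
h\|L\|_n\le3.95\,c_*+C\sqrt\kappa+Ch^{1/2}. \tag{22}
$$

Fix $\kappa$ small enough, and then take $h$ small. By (21) and (22), the operator $Z=\Delta t(L-C_0)$ is semi-negative and has norm at most one. Lemma 2 gives

$$
\|R(\Delta tL)\|_n\le1+C\Delta t. \tag{23}
$$

For a uniform test fluid, the metric errors and all commutators vanish, and no localisation is needed. Then $C_0=0$ and the right-hand side of (23) is one. This completes the proof of Theorem 3.

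### 5.4 Convergence

Since $\Delta t\|L\|_n$ is bounded, combining the three stages with (18) gives

$$
Y^{n+1}=R(\Delta tL)Y^n+\Delta t\,O\big(\|Y^n\|+h^5+\Delta t^3\big).
$$

The error at each intermediate stage is at most $C(\|Y^n\|+\Delta t\,h^5)$. The norms at consecutive time levels differ by a factor $1+O(\Delta t)$, so (23) yields

$$
\|Y^{n+1}\|_{n+1}\le(1+C\Delta t)\|Y^n\|_n+C\Delta t\,(h^5+\Delta t^3).
$$

As $Y^0=0$, Gronwall's inequality gives $\|Y\|\le C(h^5+\Delta t^3)=O(h^3)$ at every stage, with $C$ independent of $n$. Thus $\|Y\|_\infty\le Ch^{3/2}$, which is smaller than $h$ when $h$ is small. Assumption (19) therefore holds by induction over the stages.

Estimate (17) follows from the accuracy of $\mathcal P$. For a prescribed spacetime we omit $f$, $\Phi$ and $\psi$. ∎

The scheme may be combined with a shock-capturing fallback, such as a first-order flux correction. Suppose the fallback is triggered only by inadmissible states or by cell-to-cell jumps above a fixed multiple of $h^{1/2}$. The bound on $\|Y\|_\infty$ shows that it is never triggered for small $h$, so Theorem 4 also holds for the hybrid scheme.

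## 6. Conclusion

We have shown that the CT scheme of GR-Athena++, with high-order reconstruction in its linear regime, is unstable through two separate mechanisms. The upwind correction of the edge EMF acts as a fourth-order anti-diffusion for some wave directions, and does so for almost every uniform flow. In addition, the discrete Poynting flux disagrees with the update of the magnetic energy. This destabilises states with $v_A\simeq c_s$ for every EMF average of the form (14). Neither mechanism violates the divergence constraint, so monitoring that constraint cannot detect them.

The compatible scheme removes both mechanisms while keeping staggered fields and the conservative update. It is linearly stable for every uniform admissible state at the CFL factor used by Cook et al. (2023). For smooth Einstein–GRMHD solutions its error is $O(h^5+\Delta t^3)$. The cost is a wider stencil, with eleven-point transverse filters.

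These results have definite limits. Theorems 1 and 2 do not apply to piecewise linear reconstruction. They also do not determine the amplitude at which nonlinear limiters saturate the growth, so they do not show that any published simulation is incorrect. Theorem 4 covers a prescribed metric or a generalised harmonic evolution. It does not cover the Z4c moving-puncture system, refinement boundaries, shocks or stellar surfaces. We have run no simulations. A direct numerical check would be to seed the Alfvén mode of Section 4.2 and compare its growth with (13).

## Appendix A. Symmetric form

We prove Lemma 1. Freeze the metric and linearise about a uniform state. In the fluid rest frame, consider the eight equations

$$
\begin{aligned}
&\partial_t(\delta\rho-\rho\,\delta e/w)=0,\qquad \frac{\partial_t\delta p}{wc_s^2}+\nabla\cdot\delta v=0,\\
&\big[(w+B^2)\mathbb 1-BB^{\mathsf T}\big]\partial_t\delta v+\nabla\delta p+B\times(\nabla\times\delta B)=0,\\
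&\partial_t\delta B+\nabla\times(B\times\delta v)=0 .
\end{aligned} \tag{A1}
$$

They form a symmetric system $\mathcal A^\mu\partial_\mu X=0$ for $X=(\delta\rho-\rho\,\delta e/w,\ \delta p,\ \delta v,\ \delta B)$, with a positive definite coefficient of $\partial_t$. Its speeds are zero and the Alfvén and magnetosonic speeds, all of which are subluminal for $0<c_s<1$ (Anile 1990).

Rewrite the derivatives in grid coordinates. Since $dt$ is timelike, the new coefficient $\mathcal A^0$ is again positive definite. All characteristic covectors are spacelike, which gives the bound $c_*|\xi|$.

Now regard the linearised mass, energy-momentum and Maxwell equations as nine linear forms in the derivatives of $X$. They span the same space as (A1) together with the rest-frame divergence $\mathcal C=\nabla\cdot\delta B$. Modulo (A1), the grid-frame divergence $\partial_j\delta B^j$ is a nonzero multiple of $\mathcal C$, with a factor proportional to the Lorentz factor.

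Hence there is a unique $\phi$ such that adding $\phi\,\partial_j\delta B^j$ to the eight grid-frame evolution equations eliminates $\mathcal C$. The modified equations are independent and span the same space as (A1). For some invertible matrix $\mathcal N$, therefore,

$$
\mathcal N\big(\partial_t\delta U+\tilde A^j\partial_j\delta U\big)=\mathcal A^\mu\partial_\mu X .
$$

Comparing the coefficients of $\partial_t$ shows that $X\mapsto\delta U$ is invertible. The inverse function theorem then gives smooth primitives. Writing $X=\Xi\,\delta U$, we have $\mathcal N=\mathcal A^0\Xi$, and

$$
H=\Xi^{\mathsf T}\mathcal A^0\Xi,\qquad H\tilde A^j=\Xi^{\mathsf T}\mathcal A^j\Xi
$$

have the required properties. They are smooth if the rest frame is obtained by a pure boost from a smooth orthonormal frame. ∎

## Appendix B. Runge–Kutta estimate

The following result is due to Tadmor (2002). We give the short proof by the energy method of Sun & Shu (2019).

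**Lemma 2.** *If $\langle Y,ZY\rangle\le0$ for all $Y$ and $\|Z\|\le1$, then $\|R(Z)\|\le1$.*

*Proof.* Put $[Y]^2=-2\langle Y,ZY\rangle\ge0$. Expanding both sides in the products $\langle Z^iY,Z^jY\rangle$ verifies the identity

$$
\begin{aligned}
\|R(Z)Y\|^2-\|Y\|^2={}&-\big[Y+\tfrac12ZY+\tfrac16Z^2Y\big]^2-\tfrac1{12}\big[ZY+Z^2Y\big]^2\\
&+\tfrac1{36}\big[Z^2Y\big]^2-\tfrac1{12}\|Z^2Y\|^2+\tfrac1{36}\|Z^3Y\|^2 .
\end{aligned}
$$

Since $\|Z\|\le1$, the second line is at most $\big(\tfrac2{36}-\tfrac1{12}+\tfrac1{36}\big)\|Z^2Y\|^2=0$. ∎
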